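\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title[Quasi-Sturmian potentials without Kotani theory]{An elementary proof of zero-measure singular continuous spectrum for quasi-Sturmian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81Q10, 47B36}
\keywords{Schr\"odinger operators, quasi-Sturmian potentials, singular continuous spectrum, zero-measure Cantor spectrum}

\begin{abstract}
Damanik and Lenz showed that every discrete Schr\"odinger operator with a quasi-Sturmian potential has purely singular continuous spectrum, supported on a Cantor set of Lebesgue measure zero. We give a short deterministic proof. It uses no Kotani theory, Lyapunov exponents, or invariant measures, and it replaces the classification of trace map orbits by a convexity argument. The spectrum has measure zero because all but finitely many of its points lie within $o(1/q)$ of the eigenvalues of suitable $q \times q$ matrices.
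\end{abstract}

\maketitle

\section{Introduction}

We are concerned with operators
\begin{equation}\label{oper}
(H\phi)(k) = \phi(k+1) + \phi(k-1) + V(k)\phi(k)
\end{equation}
in $\ell^2(\Z)$ whose potential is quasi-Sturmian. These are standard models of one-dimensional quasicrystals. Zero-measure spectrum was established by S\"ut\H{o} \cite{s2} for the Fibonacci potential and by Bellissard et al.\ \cite{bist} for all Sturmian potentials. Damanik, Killip, and Lenz \cite{dkl} excluded eigenvalues in the Sturmian case. Both results were extended to all quasi-Sturmian potentials by Damanik and Lenz \cite[Theorem~1]{dl4}.

The proof in \cite{dl4} first classifies the orbits of the trace map by means of combinatorial group theory. It then uses Oseledec's theorem to show that the Lyapunov exponent vanishes on the spectrum. Finally, it invokes Kotani's theorem \cite{k}, by which the Lyapunov exponent of an aperiodic ergodic potential with finitely many values is positive at almost every energy. A later approach \cite{len,dlb,dlz} obtains the vanishing of the Lyapunov exponent from a uniform multiplicative ergodic theorem. It applies to many more subshifts, but it does not exclude eigenvalues and it also ends with Kotani's theorem. There are direct arguments in the Sturmian case, based on the band structure of periodic approximants, which give finer information at large coupling (see \cite{ray}) and the Cantor property at every coupling \cite{bbl}. We know of no earlier proof of zero measure that covers all Sturmian potentials and avoids Kotani theory. The introduction of \cite{dl4} asks for a deterministic proof of the full theorem; see also \cite[Section~9.1]{d}.

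Our aim is to give such a proof. From the literature it takes only the classical description of quasi-Sturmian sequences and the description of a periodic spectrum by its discriminant. The rest is linear algebra.

The new step concerns the least $\ell^2$-mass $L(w)$ that two solutions with Wronskian one can have on a finite piece $w$ of the potential. This quantity is superadditive. A quasi-Sturmian potential contains pairs of long words $xvy$ and $xv'y$, where $v \neq v'$ are fixed, and on one word of each pair $L$ beats superadditivity by a definite factor. This forces $L(w)/|w| \to \infty$. On the other hand, if the trace of the transfer matrix over $w$ is bounded, then the energy is within $O(1/L(w))$ of an eigenvalue of a matrix of size $|w|$. These two facts give zero measure.

Several ingredients have a history. The escape argument for traces goes back to \cite{s1,bist}; we arrange it so that it works for all initial conditions. The sign of the trace map invariant on the spectrum was determined for continuum Fibonacci operators in \cite{dfg}. The quantity $L$ is a form of the product of solution norms used by Jitomirskaya and Last \cite{jl} and by Killip, Kiselev, and Last \cite{kkl}, and the principle that large solutions make periodic spectra small is familiar from, for example, \cite{ds,a}. Disjoint copies of a word that fill a definite fraction of the sequence are used as in \cite{len,dlb}. The partitions are those of \cite{dl1}, and our exclusion of eigenvalues is a shortened form of the Gordon-type argument \cite{g} in \cite{dkl}. We prove everything that we use from this list.

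Section~\ref{models} states the results and collects the combinatorial facts. Section~\ref{traces} bounds the traces. Zero measure is proved in Section~\ref{ac} and absence of eigenvalues in Section~\ref{pp}, which completes the proof of the main theorem. Section~\ref{alpha} is a supplement which recovers the $\alpha$-continuity result of \cite{dl4}.

\section{Models and Results}\label{models}

Let $\mathcal{A}$ be a finite alphabet. A factor of a sequence is a finite subword, $|w|$ denotes the length of a word $w$, and words of the form $xy$ and $yx$ are called conjugate. A sequence $u \in \mathcal{A}^\N$ is \textit{quasi-Sturmian} if each of its factors occurs infinitely often and, for some $k$ and all large $n$, it has exactly $n+k$ factors of length $n$. It is \textit{Sturmian} if this number is $n+1$ for every $n$. The hull $\Omega_u$ consists of those $\omega \in \mathcal{A}^\Z$ all of whose factors occur in $u$. Given $f : \mathcal{A} \to \R$ and $\omega \in \Omega_u$, let $H_\omega$ be the operator \eqref{oper} with potential $V_\omega(k) = f(\omega(k))$.

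\begin{theorem}[Damanik-Lenz]\label{main}
Let $u$ be quasi-Sturmian and $\omega \in \Omega_u$. Assume that $f$ is one-to-one, or merely that $V_\omega$ is not periodic. Then $\sigma(H_\omega)$ is a Cantor set of Lebesgue measure zero, and $H_\omega$ has purely singular continuous spectrum.
\end{theorem}

We start from the following description of the sequences in question. Part~(a) is due to Coven and Paul \cite{co,p}, in the formulation of Cassaigne \cite{c}. For part~(b), see \cite[Chapter~2]{lo}.

\begin{prop}\label{structure}
{\rm (a)} After removal of a finite prefix, a quasi-Sturmian sequence has the form $S(u_{\rm St})$, where $u_{\rm St} \in \{0,1\}^\N$ is Sturmian and $S$ is a substitution of words over $\mathcal{A}$ for the letters $0,1$ with $S(01) \neq S(10)$.

{\rm (b)} There are positive integers $b_1, b_2, \ldots$ such that $u_{\rm St}$ has the same factors as $\lim s_n$, where $s_0 = 0$, $s_1 = 0^{b_1-1}1$, and $s_n = s_{n-1}^{b_n} s_{n-2}$ for $n \ge 2$.
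\end{prop}

The number with continued fraction coefficients $b_1, b_2, \ldots$ is called a rotation number of $u$. With this notation we can also state \cite[Theorem~2]{dl4}.

\begin{theorem}[Damanik-Lenz]\label{acont}
If $u$ is quasi-Sturmian and has a rotation number with $b_1 + \cdots + b_n = O(n)$, and $f$ is one-to-one, then there is $\alpha > 0$ such that all spectral measures of all $H_\omega$, $\omega \in \Omega_u$, are $\alpha$-continuous, that is, they vanish on sets of zero $\alpha$-dimensional Hausdorff measure.
\end{theorem}

From now on we fix $u, f, \omega$ as in Theorem~\ref{main} and write $V = V_\omega$, $H = H_\omega$, and $\Sigma = \sigma(H)$. Put $w_n = f(S(s_{n+1}))$ for $n \ge 0$, where $f$ acts letter by letter, and let $q_n = |w_n|$ and $a_n = b_{n+2}$. The $w_n$ are nonempty words with real letters, each is a prefix of the next, and
\begin{equation}\label{rec}
w_{n+1} = w_n^{a_n} w_{n-1}, \quad n \ge 1.
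\end{equation}
Let $c = \lim w_n$. Since $u$ is recurrent, removing a prefix does not change its factors. Hence $c$ has the same factors as $f(u)$, and \textit{every factor of $V$ is a factor of $c$}. Define
$$
v = w_0 w_1, \qquad v' = w_1 w_0.
$$
Then $v \neq v'$. Indeed, commuting words are powers of a common word, so $v = v'$ would make $c$ periodic. Then $V$ would be periodic and $f(u)$ would have a bounded number of factors of each length, which excludes both hypotheses of Theorem~\ref{main}.

Let $n \ge 1$. Expanding the prefixes $w_N$, $N > n$, by means of \eqref{rec}, we obtain the \textit{$n$-partition} of $c$ into \textit{long blocks} $w_n$ and \textit{short blocks} $w_{n-1}$.

\begin{lemma}\label{words}
Let $n \ge 1$.
\begin{itemize}
\item[(a)] Consecutive short blocks of the $n$-partition are separated by $a_n$ or $a_n + 1$ long blocks.
\item[(b)] If $n \ge 2$, then $w_{n-1} w_n$ begins with $w_n$, and every block of the $n$-partition is followed in $c$ by the word $w_n$.
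\item[(c)] There is a word $r$ with $\{ w_n w_{n-1}, w_{n-1} w_n \} = \{ rv, rv' \}$.
\item[(d)] If $n \ge 2$, then $w_n$ has a prefix $p$ such that $pv$ and $pv'$ are both conjugate to $w_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The short blocks are the ends of the long blocks $w_n^{a_n} w_{n-1}$ of the $(n+1)$-partition. In particular, short blocks are never adjacent, on any level. Thus consecutive blocks $w_{n+1}$ are separated by at most one block $w_n$.

(b) We have $w_{n-1} w_n = w_{n-1}^{a_{n-1}} w_{n-1} w_{n-2}$, and $w_{n-1}$ begins with $w_{n-2}$. This gives the first claim. The second follows because, by (a), the blocks after a given one start with $w_n$ or with $w_{n-1} w_n$.

(c) For $n = 1$, take $r$ empty. The induction step follows from $w_{n+1} w_n = w_n^{a_n} (w_{n-1} w_n)$ and $w_n w_{n+1} = w_n^{a_n} (w_n w_{n-1})$.

(d) Placing $w_n^{a_n - 1}$ in front of the two words in (c), we get $w_{n+1}$ and its conjugate $w_n^{a_n - 1} w_{n-1} w_n$. This is the claim for $n+1$.
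\end{proof}

\section{Trace Bounds and the Invariant}\label{traces}

In this section we show that the traces over the words $w_n$ are bounded on $\Sigma$, and that the transfer matrices over $v$ and $v'$ differ by a hyperbolic matrix at all but finitely many points of $\Sigma$.

For $E \in \R$ and a word $w = w(1) \ldots w(q)$, let
$$
M(w) = \begin{pmatrix} E - w(q) & -1 \\ 1 & 0 \end{pmatrix} \cdots \begin{pmatrix} E - w(1) & -1 \\ 1 & 0 \end{pmatrix}, \qquad \tau(w) = \tr M(w).
$$
The dependence on $E$ is left implicit. Conjugate words have the same trace. Consider the polynomials
$$
\tau_n = \tau(w_n), \qquad \zeta_n = \tau(w_n w_{n-1}), \qquad \kappa = \tr \big( M(v) M(v')^{-1} \big).
$$
Let $n \ge 1$, $A = M(w_n)$, and $B = M(w_{n-1})$. By Lemma~\ref{words}(c),
\begin{equation}\label{comm}
AB(BA)^{-1} = \big( M(v) M(v')^{-1} \big)^{\pm 1}.
\end{equation}
This commutator has trace $\kappa$, so Fricke's identity for the trace of a commutator in ${\rm SL}(2,\R)$ reads
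\begin{equation}\label{fricke}
\tau_{n-1}^2 + \tau_n^2 + \zeta_n^2 - \tau_{n-1} \tau_n \zeta_n = \kappa + 2.
\end{equation}

Let $H_n$ be the operator with periodic potential $\ldots w_n w_n w_n \ldots$. By Floquet theory \cite[Chapter~7]{t}, $\sigma(H_n)$ is the closure of the nonempty open set $\{ E : |\tau_n| < 2 \}$.

\begin{lemma}\label{approx}
If $U \subset \R$ is open and $|\tau_n| \ge 2$ on $U$ for all $n \ge n_0$, then $U \cap \Sigma = \emptyset$.
\end{lemma}

\begin{proof}
Let $E \in U$ and let $\psi$ be supported in a finite interval. For large $n$, the potential $V$ agrees on this interval with a translate of the potential of $H_n$, and $\sigma(H_n) \cap U = \emptyset$. Hence $\|(H-E)\psi\| \ge \dist(E, \R \setminus U) \|\psi\|$. Such $\psi$ are dense, so $E \notin \Sigma$.
\end{proof}

\begin{prop}\label{bound}
There is $C_0$, independent of $\omega$, such that $|\tau_n|, |\zeta_n| \le C_0$ for all $E \in \Sigma$ and $n \ge 1$.
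\end{prop}

\begin{proof}
Given $n \ge 1$, let $t_k = \tau(w_n^k w_{n-1})$ and $a = a_n$, so that
$$
t_0 = \tau_{n-1}, \quad t_1 = \zeta_n, \quad t_a = \tau_{n+1}, \quad t_{a+1} = \zeta_{n+1}.
$$
The Cayley-Hamilton theorem gives $t_{k+1} + t_{k-1} = \tau_n t_k$. Therefore \textit{the sequence $|t_k|$ is convex whenever $|\tau_n| \ge 2$}.

We claim that the open sets
$$
U_n = \{ E : |\tau_n| > 2, \ |\tau_{n+1}| > \max(2, |\tau_{n-1}|) \}
$$
increase with $n$. Let $E \in U_n$. Then $|t_a| > |t_0|$, so $|t_a| \ge |t_{a-1}|$ by convexity, and
$$
|\zeta_{n+1}| = |\tau_n t_a - t_{a-1}| \ge (|\tau_n| - 1) |t_a| > 2 (|\tau_n| - 1) > |\tau_n|.
$$
Thus the convex sequence on level $n+1$ increases at its first step, and hence at every step. This gives $|\tau_{n+2}| > |\tau_n| > 2$, so $E \in U_{n+1}$. By Lemma~\ref{approx}, it follows that no $U_n$ meets $\Sigma$.

Now let $E \in \Sigma$ and $R = \max(2, |\tau_0|)$. We never have $|\tau_n|, |\tau_{n+1}| > R$, for the least such $n$ would satisfy $n \ge 1$ and $|\tau_{n-1}| \le R$, so that $E \in U_n$. Hence $|\tau_n| > R$ implies $|t_0|, |t_a| \le R$, and then $|\zeta_n| \le R$ by convexity. In this case \eqref{fricke} gives $\tau_n^2 \le R^2 |\tau_n| + |\kappa| + 2$. We conclude that $|\tau_n| \le R^2 + |\kappa| + 2$ for every $n$. Now \eqref{fricke} is a monic quadratic equation for $\zeta_n$ with bounded coefficients, so $\zeta_n$ is bounded too. The bounds are uniform because $R$ and $\kappa$ are continuous in $E$ and $|E| \le 2 + \max |f|$ on $\Sigma$.
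\end{proof}

\begin{prop}\label{kappa}
We have $\kappa > 2$ for all but finitely many $E \in \Sigma$.
\end{prop}

\begin{proof}
By \eqref{comm}, $\det(AB - BA) = 2 - \kappa$. Suppose that $|\tau_n| < 2$. In a suitable real basis, $A$ is a rotation, and then $AB - BA$ is symmetric with trace zero. Such a matrix either vanishes or has negative determinant. Thus, for $n \ge 1$,
\begin{equation}\label{elliptic}
|\tau_n| < 2 \ \text{ implies } \ \kappa \ge 2, \text{ with equality only if } M(v) = M(v').
\end{equation}
Lemma~\ref{approx} with $U = \{ E : \kappa < 2 \}$ now shows that $\kappa \ge 2$ on $\Sigma$.

It remains to see that the polynomial $\kappa - 2$ is not zero. Otherwise, by \eqref{elliptic}, $M(v) = M(v')$ on a nonempty open set and hence for all $E$. But the polynomial matrix $M(w)$ determines $w$: the ratio $M(w)_{11} / M(w)_{21} = E - w(q) + O(1/E)$, $E \to \infty$, reveals the last letter, whose matrix can then be cancelled. This contradicts $v \neq v'$.
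\end{proof}

\section{Zero-Measure Spectrum}\label{ac}

Fix $E \in \R$. A \textit{solution on a word} $w$ of length $q$ is a real sequence $\phi(0), \ldots, \phi(q+1)$ with
\begin{equation}\label{eve}
\phi(k+1) + \phi(k-1) + (w(k) - E) \phi(k) = 0, \quad 1 \le k \le q.
\end{equation}
We write $\|\phi\|_w^2 = \sum_{k=1}^q \phi(k)^2$ and $\Phi(k) = (\phi(k+1), \phi(k))^T$, and similarly for other letters. Thus $\Phi(q) = M(w) \Phi(0)$, and the Wronskian $W(\phi,\psi) = \det(\Phi(k), \Psi(k))$ of two solutions does not depend on $k$. Define
$$
L(w) = \inf \big\{ \|\phi\|_w^2 + \|\psi\|_w^2 : \phi, \psi \text{ are solutions on } w, \ W(\phi,\psi) = 1 \big\}.
$$
By scaling, any two solutions on $w$ obey
\begin{equation}\label{scale}
\|\phi\|_w^2 + \|\psi\|_w^2 \ge L(w) \, |W(\phi,\psi)|.
\end{equation}
Moreover,
\begin{equation}\label{super}
L(xy) \ge L(x) + L(y), \qquad L(w) \ge |w| - 1.
\end{equation}
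The first inequality follows by restricting solutions. It implies the second, because $\phi(2)\psi(1) - \phi(1)\psi(2) = 1$ forces $L \ge 2$ on words of length two.

We first show that $E$ is close to an eigenvalue of a finite matrix when $L(w)$ is large compared to the trace. For $q = |w| \ge 3$, let $J_w$ act on $g \in \C^q$ by
$$
(J_w g)(k) = g(k+1) + g(k-1) + w(k) g(k), \qquad g(0) = -i g(q), \quad g(q+1) = i g(1).
$$
This is a Hermitian matrix which does not depend on $E$.

\begin{lemma}\label{distance}
$L(w) \dist(E, \sigma(J_w)) \le 2 |\tau(w)|$.
\end{lemma}

\begin{proof}
We may assume that $d = \dist(E, \sigma(J_w)) > 0$. Take a solution $\psi$ on $w$ with $\|\psi\|_w = 1$. The vector $g = d (J_w - E)^{-1} \psi \in \C^q$ has norm at most one. Extend it to the sites $0$ and $q+1$ by the boundary conditions, and write $g = \chi + i\phi$ with $\chi, \phi$ real. Since $\psi$ is real, $\phi$ is a solution on $w$, with $\|\phi\|_w \le 1$, while $\chi$ satisfies \eqref{eve} with right-hand side $d\psi(k)$. With $X(k) = (\chi(k+1), \chi(k))^T$, it follows that
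$$
\det(X(k), \Psi(k)) - \det(X(k-1), \Psi(k-1)) = d \psi(k)^2, \quad 1 \le k \le q.
$$
The boundary conditions say that $X(q) + i\Phi(q) = i (X(0) + i\Phi(0))$. That is, $X(q) = -\Phi(0)$ and $X(0) = \Phi(q) = M(w)\Phi(0)$. Summing over $k$, we find
$$
d = - \det(\Phi(0), M(w)\Psi(0)) - \det(M(w)\Phi(0), \Psi(0)) = - \tau(w) W(\phi,\psi).
$$
Finally, $L(w) |W(\phi,\psi)| \le 2$ by \eqref{scale}.
\end{proof}

The next lemma is the central observation. Superadditivity alone would give it with the constant $2$ in place of $\sqrt{\kappa + 2}$.

\begin{lemma}\label{gain}
If $\kappa > 2$, then for all words $x, y$,
$$
\max \{ L(xvy), L(xv'y) \} \ge \sqrt{\kappa + 2} \, \min \{ L(x), L(y) \}.
$$
\end{lemma}

\begin{proof}
The matrix $M(v')^{-1} M(v)$ has determinant one and trace $\kappa > 2$. Hence there are $e \in \R^2 \setminus \{0\}$ and $\lambda > 0$ with $M(v) e = \lambda M(v') e$ and $\lambda + \lambda^{-1} = \kappa$.

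Let $(\phi,\psi)$ and $(\phi',\psi')$ be pairs of solutions with Wronskian one on $xvy$ and on $xv'y$, respectively. Replacing $(\phi,\psi)$ by $(\phi \cos t + \psi \sin t, \psi \cos t - \phi \sin t)$ changes neither the Wronskian nor the sum of the squared norms. Rotating each pair in this way, we may assume that $\Phi(|x|)$ and $\Phi'(|x|)$ are positive multiples of $e$. Then, for some $s > 0$,
$$
\phi' = s \phi \ \text{ as solutions on } x, \qquad \phi' = (s/\lambda) \phi \ \text{ as solutions on } y.
$$
Now exchange partners. The pairs $(\phi',\psi)$ and $(\phi,\psi')$ have Wronskians $s$ and $1/s$ on $x$, and Wronskians $s/\lambda$ and $\lambda/s$ on $y$. By \eqref{scale}, the squared norms of the four solutions add up to at least
$$
\Big( s + \frac1s \Big) L(x) + \Big( \frac{s}{\lambda} + \frac{\lambda}{s} \Big) L(y).
$$
Since
$$
s (1 + \lambda^{-1}) + s^{-1} (1 + \lambda) \ge 2 \sqrt{(1 + \lambda^{-1})(1 + \lambda)} = 2 \sqrt{\kappa + 2},
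$$
taking the infimum gives $L(xvy) + L(xv'y) \ge 2 \sqrt{\kappa + 2} \, \min \{ L(x), L(y) \}$.
\end{proof}

\begin{prop}\label{growth}
If $\kappa > 2$, then $L(z)/|z| \to \infty$ as $|z| \to \infty$ through factors of $c$.
\end{prop}

\begin{proof}
Write $\sqrt{\kappa + 2} = 2(1 + \delta)$ with $\delta > 0$, and let $\rho_* = \liminf L(z)/|z|$. By \eqref{super}, $\rho_* \ge 1$. Fix $0 < \rho < \rho_*$. There is a constant $C$ such that
\begin{equation}\label{linear}
L(z) \ge \rho |z| - C \quad \text{for every factor $z$ of $c$, including the empty one.}
\end{equation}

Let $n \ge 2$. Cut the word $p$ from Lemma~\ref{words}(d) in the middle, $p = yx$, so that $|x|, |y| \ge (q_n - |v| - 1)/2$. Both $xvy$ and $xv'y$ are conjugate to $w_n$. By Lemma~\ref{gain} and \eqref{linear}, one of them, say $\tilde w$, obeys
\begin{equation}\label{good}
L(\tilde w) \ge (1 + \delta) \rho q_n - C',
\end{equation}
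where $C'$ does not depend on $n$. Fix $n$ so large that $C + C' \le \delta \rho q_n / 2$.

By Lemma~\ref{words}(b), each long block of the $n$-partition is the first half of an occurrence of $w_n w_n$. Hence, moving all long blocks to the right by the same suitable amount, we obtain disjoint copies of $\tilde w$ in $c$. By Lemma~\ref{words}(a), consecutive copies start at most $2q_n$ apart. An occurrence of a factor $z$ therefore contains $N \ge |z|/(2q_n) - 2$ of these copies. Apply \eqref{good} to them and \eqref{linear} to the $N+1$ remaining pieces of $z$. Superadditivity gives
$$
L(z) \ge \rho |z| + N (\delta \rho q_n - C' - C) - C \ge \Big( 1 + \frac{\delta}{4} \Big) \rho |z| - \delta \rho q_n - C.
$$
Thus $\rho_* \ge (1 + \delta/4) \rho$ whenever $0 < \rho < \rho_*$, which is possible only if $\rho_* = \infty$.
\end{proof}

\begin{prop}\label{null}
The set $\Sigma$ has Lebesgue measure zero.
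\end{prop}

\begin{proof}
Let $\varepsilon > 0$ and $G_n = \{ E : \dist(E, \sigma(J_{w_n})) \le \varepsilon / q_n \}$. As $J_{w_n}$ has at most $q_n$ eigenvalues, $G_n$ has measure at most $2\varepsilon$. If $E \in \Sigma$ and $\kappa > 2$, then Lemma~\ref{distance} and Propositions~\ref{bound} and~\ref{growth} yield
$$
q_n \dist(E, \sigma(J_{w_n})) \le \frac{2 C_0 q_n}{L(w_n)} \to 0.
$$
By Proposition~\ref{kappa}, all but finitely many points of $\Sigma$ therefore lie in the increasing union $\bigcup_m \bigcap_{n \ge m} G_n$, whose measure is at most $2\varepsilon$.
\end{proof}

\section{Absence of Eigenvalues}\label{pp}

To apply Gordon's two-block argument, we need squares whose traces are controlled by Proposition~\ref{bound}.

\begin{lemma}\label{squares}
Let $n \ge 3$. At every site of $V$ there starts a square $ww$ with $w$ conjugate to one of $w_{n-1}$, $w_n$, $w_{n+1}$, $w_{n+1} w_n$.
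\end{lemma}

\begin{proof}
Since the factors of $V$ occur in $c$, it suffices to consider a site of $c$. Let $y$ be the block of the $n$-partition containing it. We show that $c$, read from the beginning of this block, starts with $xxy$, where $x$ has the prefix $y$ and is conjugate to one of the four words listed. A square of a conjugate of $x$ then starts at every site of the block. We use Lemma~\ref{words}(a),(b) in each of the three cases.

If $y$ and the next block are long, we read $w_n^3$ and take $x = w_n$.

If $y$ is long and the next block is short, we read $w_n w_{n-1} w_n^k w_{n-1} w_n^{a_n + 1}$ with $k \in \{ a_n, a_n + 1 \}$. We take $x = w_n w_{n-1} w_n^{k-1}$, which is conjugate to $w_{n+1}$ or to $w_{n+1} w_n$.

If $y$ is short, we read $w_{n-1} w_n w_{n-1} = w_{n-1}^{a_{n-1} + 1} w_{n-2} w_{n-1}$. This begins with $w_{n-1}^3$, since $w_{n-2} w_{n-1}$ begins with $w_{n-1}$. We take $x = w_{n-1}$.
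\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E \in \Sigma$ and let $\phi$ solve the difference equation $H\phi = E\phi$ on $\Z$. Given $j \in \Z$ and $n \ge 3$, let $ww$ be the square from Lemma~\ref{squares} starting at $j+1$. The Cayley-Hamilton theorem and Proposition~\ref{bound} give
\begin{equation}\label{gordon}
\Phi(j) = \tau(w) \Phi(j + |w|) - \Phi(j + 2|w|), \qquad |\tau(w)| \le C_0.
\end{equation}
If $\phi \in \ell^2(\Z)$, we let $n \to \infty$ and find $\Phi(j) = 0$. Hence $H$ has no eigenvalues. In particular, the nonempty compact set $\Sigma$ has no isolated points. By Proposition~\ref{null}, it has measure zero, so it is nowhere dense and supports no absolutely continuous spectrum.
\end{proof}

\section{$\alpha$-Continuity}\label{alpha}

For Theorem~\ref{acont} we quote, as does \cite{dl4}, the following criterion from \cite[Section~5]{dkl}, which is valid for any potential and rests on \cite{jl}. Suppose there are $C_1, C_2, \gamma_1, \gamma_2 > 0$ such that, for $E \in \Sigma$, every solution of $H\phi = E\phi$ with $\|\Phi(0)\| = 1$ obeys
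$$
C_1 N^{\gamma_1} \le m(N) := \sum_{j=0}^{N-1} \|\Phi(j)\|^2 \le C_2 N^{\gamma_2}, \quad N \ge 1.
$$
Then the spectral measures of $H$ are $\alpha$-continuous with $\alpha = 2\gamma_1 / (\gamma_1 + \gamma_2)$. We verify the lower bound by the method of \cite{dkl} and the upper bound by that of \cite{irt}. All constants below are independent of $E \in \Sigma$ and $\omega$.

\begin{proof}[Proof of Theorem~\ref{acont}]
In \eqref{gordon}, the length $|w|$ takes one of four values between $q_{n-1}$ and $q_{n+2}$, and $q_{n-1} + 2q_{n+2} \le q_{n+4}$. Taking squared norms and summing over $0 \le j < q_{n-1}$, we get
$$
m(q_{n-1}) \le 8 (1 + C_0^2) \big( m(q_{n+4}) - m(q_{n-1}) \big).
$$
So $m(q_n)$ grows at least exponentially in $n$, while $q_n \le q_1 e^{a_1 + \cdots + a_n}$ grows at most exponentially. Since $m$ is monotone, the lower bound follows.

For the upper bound, let $A = M(w_k)$ and $B = M(w_{k-1})$. For $Y$ in the span of $I, A, B, AB$, let $|Y|_k$ be the least $\ell^1$-norm of the coefficients in a representation of $Y$. We have $A^2 = \tau_k A - I$, $B^2 = \tau_{k-1} B - I$, and
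$$
AB + BA = \tau_{k-1} A + \tau_k B + (\zeta_k - \tau_{k-1} \tau_k) I.
$$
Hence multiplication by $A$ or $B$, on either side, preserves the span and increases $|\cdot|_k$ by at most a factor $D = D(C_0) \ge 1$. By \eqref{rec}, it follows that $|Y|_k \le D^{a_k + 2} |Y|_{k+1}$.

Fix an occurrence of a factor $z$ in $c$, and let $n \ge 1$ be minimal with $|z| < q_n$, so that $n = O(\log(2 + |z|))$. Let $z_k$ be the union of the blocks of the $k$-partition contained in this occurrence. Then $z_{n+1}$ is empty, and $z_k$ arises from $z_{k+1}$ by adding at most $2a_k$ blocks at the ends. Thus $|M(z_k)|_k \le D^{3a_k + 2} |M(z_{k+1})|_{k+1}$. As $z$ exceeds $z_1$ by at most $2q_1$ letters, we obtain $\|M(z)\| \le C D^{5(a_1 + \cdots + a_n)}$. This is polynomially bounded in $|z|$, and the upper bound follows.
\end{proof}

\end{document}
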